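# Force-induced desorption of copolymers with arbitrary monomer sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a linear copolymer, modelled by an $N$-edge self-avoiding walk on the cubic lattice, which adsorbs at a surface and is pulled at one vertex. For every monomer sequence and every choice of pulled vertex, we express the logarithm of the partition function as a maximum over two detachment points, with a uniform error $o(\sqrt N)$. Earlier results for linear copolymers gave the limiting free energy of diblocks and triblocks. Our formula also covers any number of blocks and periodic sequences. The error is smaller than the fluctuations of a random sequence, and we use this to prove that the desorbed fraction of a random copolymer obeys the arcsine law at the critical force. The main tool is a sub-ballistic estimate which holds when the height of every vertex is prescribed.

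## 1. Introduction

How does the force needed to pull a polymer off a surface depend on the order of its monomers? For self-avoiding walk models of homopolymers, the free energy is known when the force acts at an end or in the middle [13, 14], and there are bounds for other vertices [3].

Janse van Rensburg, Soteros and Whittington [11] took up the copolymer problem. They found the limiting free energies of $AB$-diblocks and $ABA$-triblocks with blocks of equal length, pulled at an end or in the middle. Their most delicate case is the diblock loop. It has mixed adsorbed-ballistic phases, and its full phase diagram was obtained under a convexity conjecture. Later work has treated copolymeric stars [15] and combs [12]. Linear chains in which blocks of fixed length are repeated many times were left open in [11].

Here the sequence is arbitrary. Theorem 1 reduces the pulled problem to the unpulled one. It gives the logarithm of the partition function as a maximum over the two vertices at which the chain leaves and rejoins the surface, and it bounds the probability of every other pair. The error is $o(\sqrt N)$, uniformly in the sequence and in the pulled vertex. There are three applications.

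- We obtain the free energy of every block copolymer and every periodic copolymer, pulled anywhere (theorem 2).
- For the diblock loop we obtain the phase diagram of [11] at all forces, the order of each transition in the force, and the length of the desorbed part in the mixed phase (theorem 3).
- For random copolymers we find the scaling limit of the desorption transition (theorem 4).

The size of the error matters. Classical unfolding loses a term of order $\sqrt N$, which is exactly the size of the fluctuations caused by a random sequence. Most of our work goes into getting below this threshold.

Section 2 fixes notation and recalls earlier results. Section 3 counts walks with prescribed heights, and section 4 proves the main theorem. Block and periodic sequences are treated in section 5 and random sequences in section 6. Section 7 lists what remains open.

## 2. A brief review

The *height* $h_j$ of vertex $j$ of a self-avoiding walk in $\mathbb Z^3$ is its $x_3$-coordinate. A walk from the origin is *positive* if all heights are non-negative, and is a *loop* if in addition its last height is zero. A vertex $j\ge1$ with $h_j=0$ is a *visit*. We write $\mu_3$ for the growth constant.

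Positive walks with weight $a$ per visit have a free energy $\kappa(a)$, and loops have the same free energy [7]. The function $\kappa$ is continuous. It equals $\log\mu_3$ up to a critical point $a_c>1$, and then increases strictly to infinity.

Positive walks weighted by $y^{h}$, where $h$ is the last height, have a free energy $\lambda(y)$. This is convex in the reduced force $f=\log y$, and it exceeds $\log\mu_3$ exactly when $y>1$ [2, 10].

Let $\Lambda(f)$ be the corresponding free energy when there is no surface. It is even and convex, and $\Lambda(f)=\lambda(e^f)$ for $f\ge0$ (see section 3.4). Ioffe and Velenik [10] proved that, at every non-zero force, the rate function of the displacement per step is real analytic near its unique zero and has a non-degenerate quadratic minimum there. By Legendre duality,

$$\Lambda \text{ is real analytic and } \Lambda''>0 \text{ on } (0,\infty). \tag{1}$$

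The convexity conjecture of [11] therefore follows from their work, and we claim no credit for it. Duminil-Copin and Hammond [4] proved that an $n$-edge walk reaches distance $\nu n$ with exponentially small probability, for every $\nu>0$. This gives $\Lambda'(0)=0$.

The unfolding of Hammersley and Welsh [8] loses a factor $e^{O(\sqrt n)}$, also for adsorbing walks [7]. For ordinary walks, Hutchcroft [9] used [4] to reduce this to $e^{o(\sqrt n)}$. Stronger bounds for ordinary walks are due to Kesten [16] in dimensions $d\ge3$ and to Lu [17] in the square lattice, and a quantitative form of [4] is given in [1]. These results concern walks with no surface and no monomer sequence. To treat an arbitrary sequence we must preserve the label and the height of each vertex, so we cannot use vertical reflections or a renewal structure based on invariance along the chain.

In the absence of a force, the alternating copolymer was studied in [20], and the quenched free energy of a random copolymer was shown to exist in [19]. For directed models of random copolymers, Giacomin and Toninelli proved a central limit theorem for the free energy [5] and studied force-induced depinning [6]. Lubensky and Nelson [18] described the unzipping of a random sequence by a point moving in a Brownian energy landscape.

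## 3. Walks with prescribed heights

Once all heights are fixed, a walk is determined by its horizontal steps. These form a planar walk in which only certain pairs of vertices must avoid one another. We begin with planar walks of this kind.

### 3.1 Avoidance rules

A *rule* on $\{0,\dots,n\}$ is any set $\Gamma$ of pairs of distinct indices. Let $\mathcal A$ be the set of nearest-neighbour walks $\eta_0=0,\eta_1,\dots,\eta_n$ in $\mathbb Z^2$ with $\eta_i\ne\eta_j$ whenever $\{i,j\}\in\Gamma$. For an interval $I$ of indices, define $\mathcal A_I$ in the same way, using the pairs inside $I$. We identify a walk with its sequence of steps.

We shall repeatedly use the following observation.

> **Separation.** Suppose that the indices are partitioned into intervals, that the walk obeys the rule inside each interval, and that some linear function takes disjoint sets of values on different intervals. Then the walk is in $\mathcal A$.

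A walk is *unfolded* if $x_1(\eta_0)\le x_1(\eta_i)\le x_1(\eta_n)$ for all $i$. Its *span* is then $x_1(\eta_n)$. Let $\mathcal U$ be the set of unfolded walks in $\mathcal A$. The first lemma is the construction of [8].

**Lemma 1.** *There is a map $\mathcal A\to\mathcal U$ under which a walk of span $s$ has at most $e^{7\sqrt s}$ preimages. If the steps are divided into consecutive segments $I_1,\dots,I_q$ of lengths $L_1,\dots,L_q\ge1$, then*

$$\prod_{j}|\mathcal A_{I_j}|\le|\mathcal A|\prod_j 4e^{7\sqrt{L_j}}. \tag{2}$$

*Proof:* Let $t_0$ be the last time at which $x_1$ is minimal. Going forward, let $t_1,t_2,\dots$ be alternately the last time of the maximum and of the minimum of $x_1$ on the remaining part of the walk, until $n$ is reached. Going backward from $t_0$, define $t_{-1},t_{-2},\dots$ similarly, using first times, until $0$ is reached. Reflect each segment between consecutive $t_i$ along which $x_1$ decreases.

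The new walk is unfolded. The intervals $\dots,[t_{-2},t_{-1}),[t_{-1},t_0],(t_0,t_1],\dots$ have disjoint $x_1$-ranges, so the new walk is in $\mathcal A$.

On each side of $t_0$ the spans of the segments are non-increasing, so they form two integer partitions with total $s$. These partitions give the levels of the times $t_i$ in the new walk. Each $t_i$ is the last ($i\ge0$) or first ($i<0$) time at its level, so the original walk can be recovered. An integer $j$ has at most $e^{\pi\sqrt{2j/3}}$ partitions. The number of preimages is thus at most $(s+1)e^{2\pi\sqrt{2s/3}}\le e^{7\sqrt s}$.

For (2), replace the first step of each segment by $\mathbf e_1=(1,0)$, unfold the rest of the segment, and concatenate. Separation shows that the result is in $\mathcal A$. $\square$

### 3.2 Sub-ballistic behaviour for every rule

Let $0<\nu\le1$ and let $\ell\ge1$ be an integer. For a walk of length $L=k\ell$ put

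$$V=\eta_L/L,\qquad V_j=(\eta_{j\ell}-\eta_{(j-1)\ell})/\ell .$$

Call the walk *$(\nu,\ell)$-straight* if $|V|\ge\nu$ and $\sum_{j=1}^k|V_j-V|\le\nu k/128$, where $|\cdot|$ is the Euclidean norm.

We show that straight walks are rare, because they can be bent in many recognisable ways. The idea of bending a ballistic walk comes from the stick-breaking argument of [4]. The construction below changes no index and uses no renewal theory.

**Lemma 2.** *There is an integer $Q=Q(\nu,\ell)$ such that, for every multiple $L$ of $2Q\ell$ and every rule on $\{0,\dots,L\}$, at most $8e^{-L/(2Q\ell)}|\mathcal A|$ walks in $\mathcal A$ are $(\nu,\ell)$-straight.*

*Proof:* A *frame* consists of a unit vector $\alpha$ whose angle is a multiple of $\pi/4$, and its rotation $\beta$ through $\pi/2$. Reflection in the line $\mathbb R\alpha$ is a lattice symmetry. Since $\sin(\pi/8)>3/8$, each straight walk satisfies $V\cdot\alpha\ge3\nu/8$ and $V\cdot\beta\ge3\nu/8$ in one of the eight frames. Fix such a frame for each walk.

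*Good times.* Call $t=j\ell$, with $0\le j<k$, *good* if the mean of $|V_i-V|$ is at most $\nu/8$ over every run of consecutive $\ell$-step segments which begins or ends at $t$. The times which fail on the right can be covered greedily by disjoint runs with mean greater than $\nu/8$. There are therefore at most $(8/\nu)\sum_i|V_i-V|\le k/16$ of them. The same holds on the left, so at most $k/8$ times are not good.

If $t$ is good, then for $0\le s\le L$ and $\xi\in\{\alpha,\beta\}$,

$$\operatorname{sgn}(s-t)\,(\eta_s-\eta_t)\cdot\xi\ \ge\ \tfrac\nu4|s-t|-2\ell. \tag{3}$$

Let $t^-$ be the first maximiser of $\eta_s\cdot\alpha$ on $[0,t]$, and let $t^+$ be its first minimiser on $[t+1,L]$. By (3), both lie within $M=\lceil12\ell/\nu\rceil$ of $t$.

*Windows.* Divide the walk into $2r$ windows of $Q\ell$ steps, where $r=L/(2Q\ell)$ and $Q\ge8(2M+1)$. A good time is *usable* if it is more than $M$ from both ends of its window. At most $k/4$ of the $k$ times are unusable. Hence there are $r$ windows which each contain at least $Q/2$ usable times.

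Classify the straight walks by their frame and by such a set of $r$ windows. There are at most $8\cdot4^r$ classes. Fix one class $\mathcal S$, and fix a lattice step $\mathbf e$ with $\mathbf e\cdot\alpha>0$.

*Bending.* Given $\eta\in\mathcal S$, choose usable times $t_1<\dots<t_r$, one in each selected window. Replace every step between $t_i^-$ and $t_i^+$ by $\mathbf e$. Number the untouched pieces $0,\dots,r$, and reflect the steps of the odd pieces in $\mathbb R\alpha$. Call the result $\eta'$.

On an untouched piece, the $\alpha$-coordinate is smallest at the start if the piece begins at some $t_i^+$. It is largest at the end if the piece ends at some $t_i^-$. It increases strictly along each of the inserted runs, which are non-empty. By separation, $\eta'\in\mathcal A$.

*Recovery.* For $s$ in the $i$-th selected window, (3) with $\xi=\beta$ gives

$$(-1)^{i-1}(\eta'_s-\eta'_{t_i})\cdot\beta\ \le\ 2\ell+2M-\tfrac\nu4|s-t_i|.$$

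So $t_i$ is within $8(\ell+M)/\nu$ of any maximiser of $(-1)^{i-1}\eta'_s\cdot\beta$ in that window. Given $\eta'$, the number of possibilities for $t_i$, $t_i^-$, $t_i^+$ and the erased steps is therefore at most

$$D=\bigl(1+16(\ell+M)/\nu\bigr)(M+1)^2\,4^{2M},$$

which does not depend on $Q$. These data, for all $i$, determine $\eta$. Thus $|\mathcal S|(Q/2)^r\le D^r|\mathcal A|$. Summing over classes, there are at most $8(8D/Q)^r|\mathcal A|$ straight walks. Take $Q\ge8eD$. $\square$

A standard energy increment argument now shows that a ballistic walk has many straight segments on at least one of finitely many scales.

**Lemma 3.** *For $0<\nu\le1$ there are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and every rule on $\{0,\dots,n\}$, at most $e^{-cn}|\mathcal A|$ walks in $\mathcal A$ have $|\eta_n|\ge4\nu n$.*

*Proof:* Put $J=\lceil128^2\nu^{-4}\rceil$ and $\ell_0=1$. Given $\ell_i$, let $Q=Q(\nu,\ell_i)$ and choose a multiple $\ell_{i+1}=L$ of $2Q\ell_i$ so large that

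$$8e^{7\sqrt L}\bigl(8e^{-L/(2Q\ell_i)}\bigr)^{\nu^2}\le e^{-1}. \tag{4}$$

Let $n'$ be the largest multiple of $\ell_J$ not exceeding $n$. If $n$ is large and $|\eta_n|\ge4\nu n$, then $|\eta_{n'}|\ge2\nu n'$.

Cut the first $n'$ steps into segments of length $\ell_i$, and let $E_i$ be the mean over these segments of $|\text{displacement}/\ell_i|^2$. Then $1\ge E_0\ge\dots\ge E_J\ge4\nu^2$, so $E_i-E_{i+1}\le1/J$ for some $i<J$.

Consider the segments of length $L=\ell_{i+1}$. At least a fraction $3\nu^2$ of them have $|V|\ge\nu$. The difference $E_i-E_{i+1}$ is the average over these segments of the mean of $|V_j-V|^2$, where $V_j$ is taken on scale $\ell_i$. So that mean exceeds $(\nu/128)^2$ on at most a fraction $\nu^2$ of the segments. By the Cauchy–Schwarz inequality, at least a fraction $\nu^2$ of the segments are $(\nu,\ell_i)$-straight.

Fix $i$ and put $q=n'/L$. There are at most $2^q$ choices for the set of straight segments. Apply lemma 2 to each of them, and apply (2) to the $q$ segments and the final remainder. By (4), the number of walks is at most $4e^{7\sqrt{\ell_J}}e^{-q}|\mathcal A|$. Since $q\ge n'/\ell_J$, summing over $i<J$ completes the proof. $\square$

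The next deduction is a version of Hutchcroft's [9].

**Lemma 4.** *Uniformly over all rules, $|\mathcal A|\le e^{o(\sqrt n)}|\mathcal U|$.*

*Proof:* Split the unfolded walks according to whether their span is less than $4\nu n$. Lemmas 1 and 3 give

$$|\mathcal A|\le e^{14\sqrt{\nu n}}|\mathcal U|+e^{7\sqrt n-cn}|\mathcal A|.$$

For large $n$ the last term is at most $|\mathcal A|/2$, and $\nu$ is arbitrary. $\square$

### 3.3 Height words

The *height word* of a walk in $\mathbb Z^3$ is its sequence of vertical increments, with letters in $\{-1,0,1\}$. A word is *admissible* if $1$ and $-1$ are never adjacent. Let $c(w)$ be the number of self-avoiding walks from the origin with height word $w$. It is positive exactly when $w$ is admissible.

Suppose that $w$ is admissible and has $k$ zeros. A walk with this word consists of $k+1$ vertical runs, possibly single vertices, joined by $k$ horizontal steps. The runs occupy height intervals $H_0,\dots,H_k$ determined by $w$. The walk is self-avoiding exactly when runs $i\ne j$ have different horizontal positions whenever $H_i\cap H_j\ne\emptyset$. Hence $c(w)=|\mathcal A|$ for a rule on $\{0,\dots,k\}$.

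**Lemma 5.** *There is a non-decreasing function $\varepsilon(n)\ge\log(n+2)$, with $\varepsilon(n)/\sqrt n$ non-increasing and tending to zero, such that*

$$e^{-\varepsilon(n)}c(w)c(w')\le c(ww')\le c(w)c(w')$$

*whenever the concatenation $ww'$ is admissible and has length at most $n$.*

*Proof:* The upper bound follows by cutting the walk.

For the lower bound, consider walks with word $w$ whose first and last horizontal steps are $\mathbf e_1$ and whose projection is unfolded in between. By separation and lemma 4, there are at least $c(w)e^{-o(\sqrt n)}$ of them, uniformly in $w$. (This is trivial if $w$ has at most one zero.)

Concatenate such a walk with a similar walk for $w'$. The two lie on opposite sides of the plane $x_1=\text{const}$ through the junction, and each meets this plane in a single vertical run. Since $ww'$ is admissible, these runs share only the junction.

This proves the inequality with some non-decreasing $\varepsilon_0(n)=o(\sqrt n)$, which we may take to be at least $\log(n+2)$. Now put $\varepsilon(n)=\sup_{k\ge n}\varepsilon_0(k)\sqrt{n/k}$. $\square$

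We write $X\lesssim Y$ for $X\le Y+C\varepsilon(n)$, where $C$ is a constant and $n$ is the total length involved. We write $X\approx Y$ if this holds in both directions. Polynomial factors in a count are absorbed by this notation. The properties of $\varepsilon$ give

$$\sum_{j\ge0}2^{-j}\varepsilon(2^jn)\le4\varepsilon(n). \tag{5}$$

The *join* of two admissible words is their concatenation, except that if the two letters at the junction are $1$ and $-1$, in either order, both are replaced by $0$. The join has the following properties.

- It is admissible, and lengths and total heights add.
- The replacement moves only the junction vertex, by one unit, to the common height of its neighbours. In particular, non-negative heights remain non-negative.
- Given the position of the junction, at most three pairs have the same join.
- By lemma 5, after splitting off the two letters at the junction, $\log c(\text{join})\approx\log c(w)+\log c(w')$.

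### 3.4 Walks with a given final height

For $|h|\le n$, let $e^{g(n,h)}$ be the number of $n$-edge self-avoiding walks from the origin with last height $h$. For $h\ge0$, let $e^{g^+(n,h)}$ count those which are positive and have at most two visits.

**Lemma 6.** *There is an even, concave, continuous function $S$ on $[-1,1]$ such that $g(n,h)\approx nS(h/n)$ uniformly in $|h|\le n$, and $g^+(n,h)\approx nS(h/n)$ uniformly in $0\le h\le n$.*

*Proof:* Joining words gives

$$g(n,h)+g(n',h')\lesssim g(n+n',h+h'). \tag{6}$$

In particular, appending a letter loses at most $C\varepsilon(n)$. So does deleting the first occurrence of a given letter and joining the two remaining parts. An admissible word of length $n$ and total $h$ contains $0$ if $|h|<n$, and contains $\operatorname{sgn}h$ if $h\ne0$. Combining these operations shows that, whenever both sides are defined,

$$g(n,h)\approx g(n,h\pm1)\quad\text{and}\quad g(n,h)\approx g(n-1,h). \tag{7}$$

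Next take a word of length $2n$ and total $2h$. For $0\le i\le n$, let $T_i$ be the sum of letters $i+1,\dots,i+n$. Then $T_0+T_n=2h$ and $|T_{i+1}-T_i|\le2$, so $|T_i-h|\le1$ for some $i$. Remove these $n$ letters and join the two outer parts. This produces two words of length $n$ whose totals are within one of $h$. By lemma 5 and (7), $g(2n,2h)\lesssim2g(n,h)$. The reverse inequality is a case of (6).

By (5), the limit $g^*(n,h)=\lim_j2^{-j}g(2^jn,2^jh)$ exists and $g^*\approx g$. By (6), $g^*$ is superadditive, and by construction $g^*(2n,2h)=2g^*(n,h)$. For $k\le2^j$ we then have

$$kg^*(n,h)\le g^*(kn,kh)\le 2^jg^*(n,h)-(2^j-k)g^*(n,h),$$

so $g^*$ is homogeneous. Thus $g^*(n,h)=nS(h/n)$, where $S$ is even, bounded and concave on the rationals in $[-1,1]$. It extends continuously to $(-1,1)$. It is also continuous at $\pm1$, because $1\le e^{g(n,h)}\le\binom nh6^{n-h}$ for $h\ge0$.

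Finally let $h\ge0$. Cut a word at a lowest vertex and join its two parts in the opposite order. The result is positive, so the logarithm of the number of positive walks with last height $h$ is $\approx g(n,h)$.

For $h\ge1$, place the letter $1$ before a positive word of length $n-1$ and total $h-1$. For $h=0$ and $n\ge3$, place a positive word of length $n-2$ and total $0$ between the letters $1$ and $-1$. These words are admissible and have at most one visit. Lemma 5 and (7) give $g^+\approx g$. The case $n\le2$ is trivial. $\square$

It follows that $S(0)=\log\mu_3$ and

$$\Lambda(f)=\max_{|x|\le1}\{S(x)+fx\},\qquad \lambda(e^f)=\max_{0\le x\le1}\{S(x)+fx\}. \tag{8}$$

We use the convention $0\cdot S(0/0)=0$.

## 4. Pulled adsorbing copolymers

Give vertex $j$ the surface activity $a_j$, and apply the force at vertex $p$, where $0\le p\le N$. The partition function is

$$Z_N=\sum y^{h_p}\prod_{j\ge1:\ h_j=0}a_j ,$$

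where the sum is over positive walks with $N$ edges. Let $\widehat Z_N$ be the same sum over loops. We assume that $y$ and all the $a_j$ lie in $[1/R,R]$ for a fixed $R>1$. In this section constants depend only on $R$.

The weights depend only on heights, so these sums are sums over words, weighted by $c(w)$. A join changes the weight by a bounded factor.

Let $K(i,j)$ be the logarithm of the partition function of unpulled loops with vertices $i,\dots,j$ and activities $a_{i+1},\dots,a_j$. Put $K(i,i)=0$. Below, the initial vertex counts as a visit when we look for a last visit.

**Lemma 7.** *For $i\le j\le k$,*

$$K(i,k)\approx K(i,j)+K(j,k).$$

*For unpulled positive walks on $i,\dots,k$ with a free end, the logarithm of the partition function is $\approx K(i,k)$.*

*Proof:* Joining loops gives $K(i,j)+K(j,k)\lesssim K(i,k)$. The estimate of $g^+$ in lemma 6 gives $(j-i)\log\mu_3\lesssim K(i,j)$. Hence, for $i\le u\le j\le v\le k$,

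$$K(i,u)+(j-u)\log\mu_3\lesssim K(i,j),\qquad (v-j)\log\mu_3+K(v,k)\lesssim K(j,k). \tag{9}$$

Cut a loop on $i,\dots,k$ at its last visit $u\le j$ and its first visit $v\ge j$. The middle part has no interior visits, so the logarithm of its total weight is $\lesssim(v-u)\log\mu_3$ by lemma 6. Applying (9) and summing over $u$ and $v$ gives the reverse inequality.

For a free end, cut at the last visit and use the first part of (9). $\square$

Two desorbed arms of lengths $l$ and $r$ which meet at the pulled vertex share the force. As in [11], we describe this by dividing $y$ into $y^\delta$ and $y^{1-\delta}$. Put

$$G(l,r)=\min_{0\le\delta\le1}\{l\,\lambda(y^\delta)+r\,\lambda(y^{1-\delta})\}.$$

For $0\le u\le p\le v\le N$ define

$$\begin{aligned}\Phi(u,v)&=K(0,u)+G(p-u,v-p)+K(v,N),\\ \Phi(u,\infty)&=K(0,u)+(p-u)\lambda(y)+(N-p)\log\mu_3.\end{aligned}$$

The *detachment points* of a walk are its last visit $u\le p$ and its first visit $v\ge p$. We put $v=\infty$ if there is no such visit.

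**Theorem 1.** *There is a constant $C=C(R)$ such that, for every $N$, every sequence $(a_j)$, every $p$ and every $y$,*

$$\Bigl|\log\widehat Z_N-\max_{u,\ v\le N}\Phi(u,v)\Bigr|\le C\varepsilon(N),\qquad \Bigl|\log Z_N-\max_{u,\ v\le N\text{ or }v=\infty}\Phi(u,v)\Bigr|\le C\varepsilon(N),$$

*where $\varepsilon(N)=o(\sqrt N)$. In either model, the probability that the detachment points are $(u,v)$ is at most $\exp\{\Phi(u,v)-\max\Phi+C\varepsilon(N)\}$, with the corresponding maximum.*

*Proof:* Write $l=p-u$, $r=v-p$ and $f=\log y$.

*Upper bound.* Fix $u$, $v\le N$ and $h=h_p$, and cut the walk at $u$, $p$ and $v$. By lemmas 6 and 7, in either model the logarithm of the total weight is

$$\lesssim K(0,u)+\bigl[\,lS(h/l)+rS(h/r)+fh\,\bigr]+K(v,N). \tag{10}$$

Write $fh=\delta fh+(1-\delta)fh$. Then (8) shows that the bracket is at most $G(l,r)$. If $v=\infty$, the corresponding bound is

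$$K(0,u)+\bigl[\,lS(h/l)+fh\,\bigr]+(N-p)\log\mu_3, \tag{11}$$

and the bracket is at most $l\lambda(y)$. Summing over $h$, the logarithm of the total weight with detachment points $(u,v)$ is $\lesssim\Phi(u,v)$. Summing over $u$ and $v$ gives the upper bounds.

*Lower bound.* Let $v\le N$. We claim that the bracket in (10) is at least $G(l,r)-|f|$ for some integer $h$ with $0\le h\le\min(l,r)$. If $f\le0$ or $lr=0$, then $G(l,r)=(l+r)\log\mu_3$ and $h=0$ will do. Otherwise Fenchel duality and (8) give

$$\max_{|h|\le\min(l,r)}\{lS(h/l)+rS(h/r)+fh\}=\inf_{f_1+f_2=f}\{l\Lambda(f_1)+r\Lambda(f_2)\},$$

where $h$ is real. Since $\Lambda$ is even and convex, we may restrict the right side to $f_1,f_2\ge0$, so it equals $G(l,r)$. Since $S$ is even and concave, we may take $h\ge0$ on the left, and rounding $h$ down loses at most $f$. This proves the claim.

For this $h$, join the words of four walks:

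1. a loop on $0,\dots,u$;
2. a walk counted by $g^+(l,h)$;
3. the reversal of a walk counted by $g^+(r,h)$;
4. a loop on $v,\dots,N$.

The result is the word of a loop. The middle parts have a bounded number of visits, and the three joins change the weight by a bounded factor. Lemma 6 gives $\Phi(u,v)\lesssim\log\widehat Z_N\le\log Z_N$.

For $v=\infty$, use (8) to choose an integer $0\le h\le l$ with $lS(h/l)+fh\ge l\lambda(y)-|f|$. Replace the last two parts by a walk counted by $g^+(N-p,0)$, raised to height $h$. This gives $\Phi(u,\infty)\lesssim\log Z_N$.

The probability bound is the ratio of the upper bound for fixed $(u,v)$ to the lower bound. $\square$

When the last vertex is pulled we have $\Phi(u,N)\le\Phi(u,\infty)$, and theorem 1 reads

$$\log Z_N\approx\max_{0\le u\le N}\{K(0,u)+(N-u)\lambda(y)\}. \tag{12}$$

## 5. Block and periodic copolymers

Suppose that the sequence repeats a word $\chi$ of length $P$, and let $n$ be a multiple of $P$. By lemma 7 and (5), the limit $\lim_j2^{-j}K(0,2^jn)$ exists, is $\approx K(0,n)$, and is additive in $n$. So there is a number $\kappa_\chi\ge\log\mu_3$ with

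$$|K(0,n)-n\kappa_\chi|\le C\varepsilon(n), \tag{13}$$

where $C$ depends only on $R$. For a homopolymer, $\kappa_\chi=\kappa(a)$. Since $|K(i,j)|\le C(j-i)$, incomplete periods contribute $O(P)$.

Now take a fixed number of blocks, each a homopolymer or a repetition of a fixed word. Suppose that their end-points, and the pulled vertex $p=\tau N+O(1)$, lie within $O(1)$ of fixed fractions of $N$. For $0\le t\le1$, let $\kappa_*(t)$ be the value of $\kappa_\chi$ for the block at position $t$.

Lemma 7 and (13) give $K(i,j)=N\int_{i/N}^{j/N}\kappa_*+O(\varepsilon(N))$. The function $G$ is homogeneous of degree one and Lipschitz, so theorem 1 gives the following.

**Theorem 2.** *For these copolymers, $\log\widehat Z_N=N\widehat\psi+o(\sqrt N)$ and $\log Z_N=N\psi+o(\sqrt N)$, where*

$$\widehat\psi=\max_{0\le u\le\tau\le v\le1}\Bigl\{\int_0^u\kappa_*+G(\tau-u,v-\tau)+\int_v^1\kappa_*\Bigr\},$$

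$$\psi=\max\Bigl\{\widehat\psi,\ \max_{0\le u\le\tau}\Bigl[\int_0^u\kappa_*+(\tau-u)\lambda(y)\Bigr]+(1-\tau)\log\mu_3\Bigr\}.$$

*With probability exponentially close to one, the detachment points, divided by $N$, lie in any given neighbourhood of the set of maximisers. The second term in $\psi$ corresponds to $v=\infty$.* $\square$

For positive activities, every model in [11] is a special case.

### 5.1 Diblock loops

Take an $A$-block and a $B$-block of equal length, with activities $a\ge b$, and let $\tau=\frac12$. Define $f_a\ge f_b\ge0$ by $\Lambda(f_a)=\kappa(a)$ and $\Lambda(f_b)=\kappa(b)$. Then $f_b>0$ exactly when $b>a_c$.

**Theorem 3.** *For $f=\log y\ge0$,*

$$\widehat\psi=\begin{cases}\frac12\bigl(\kappa(a)+\kappa(b)\bigr),& f\le f_a+f_b,\\[2pt] \frac12\bigl(\kappa(a)+\Lambda(f-f_a)\bigr),& f_a+f_b\le f\le2f_a,\\[2pt] \Lambda(f/2),& 2f_a\le f.\end{cases}$$

*If $f_a>f_b$, then $\widehat\psi$ is analytic in $f$ inside each range, and the following hold.*

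1. *The transition at $f=f_a+f_b$ is first order if $b>a_c$, and continuous if $b\le a_c$.*
2. *The transition at $f=2f_a$ is second order. The second derivative in $f$ falls by a factor of exactly two.*
3. *For $f_a+f_b<f<2f_a$, the fraction of the $B$-block lying between the detachment points tends in probability to $1$. The corresponding fraction of the $A$-block tends to $\Lambda'(f-f_a)/\Lambda'(f_a)\in(0,1)$.*

*Proof:* Put $l=\frac12-u$ and $r=v-\frac12$. The expression inside the maximum and minimum defining $\widehat\psi$ is affine in $(l,r)$ and convex in $\delta$. The minimax theorem gives

$$2\widehat\psi=\min_{f_1+f_2=f,\ f_1,f_2\ge0}\bigl\{\Lambda(\max(f_1,f_a))+\Lambda(\max(f_2,f_b))\bigr\},$$

which is the formula found in [11]. If $f\le f_a+f_b$, take $f_1\le f_a$ and $f_2\le f_b$. Otherwise we may assume that $f_1\ge f_a$ and $f_2\ge f_b$, and by convexity the minimum is at $f_1=\max(f_a,f/2)$. This proves the formula.

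At $f=f_a+f_b$ the first derivative jumps by $\frac12\Lambda'(f_b)$, which vanishes exactly when $f_b=0$. At $f=2f_a$ both one-sided first derivatives equal $\frac12\Lambda'(f_a)$. The second derivatives there are $\frac12\Lambda''(f_a)$ and $\frac14\Lambda''(f_a)$, which are positive by (1).

For part 3, use the division $(f_a,f-f_a)$ in $G$. The quantity being maximised is then at most

$$\tfrac12\kappa(a)+(\tfrac12-r)\kappa(b)+r\Lambda(f-f_a).$$

Since $\Lambda(f-f_a)>\kappa(b)$, this can equal $\widehat\psi$ only if $r=\frac12$. The division must also be optimal for $G(l,\frac12)$, which requires $l\Lambda'(f_a)=\frac12\Lambda'(f-f_a)$. So the maximiser is unique, and theorem 2 applies. $\square$

For every $y>1$, the mixed region $f/2<f_a<f-f_b$ is non-empty. By (1), its free energy is strictly larger than both the adsorbed and the ballistic expressions. The phase diagram stated conditionally in [11] therefore holds for all $y>1$.

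### 5.2 Alternating blocks of fixed length

For the sequence $A_mB_mA_mB_m\dots$ with $m$ fixed, $\kappa_*$ is a constant $\kappa_m$. Theorem 2 and the convexity of $\Lambda$ give

$$\psi=\max\{\kappa_m,\lambda(y)\}\quad(\tau=1),\qquad \psi=\max\{\kappa_m,\tfrac12(\lambda(y)+\log\mu_3)\}\quad(\tau=\tfrac12).$$

For the loop with $\tau=\frac12$ it gives $\widehat\psi=\max\{\kappa_m,\lambda(y^{1/2})\}$. In these three models, none of the mixed adsorbed-ballistic phases of long blocks survives at fixed $m$.

Taking $n=2m$ in (13) and using lemma 7 shows that

$$\kappa_m=\tfrac12\bigl(\kappa(a)+\kappa(b)\bigr)+o(m^{-1/2})\qquad(m\to\infty).$$

## 6. Random copolymers

Fix $m\ge1$, $0<\rho<1$ and $a>b>0$, and let $N$ be a multiple of $m$. Each successive block of $m$ monomers is independently of type $A$ with probability $\rho$, and otherwise of type $B$. The case $m=1$ is the usual random copolymer. We write $\mathbb E$ for the average over sequences. Constants may now depend on all these parameters.

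The argument leading to (13), applied to $\mathbb EK(0,n)$, gives a number $\bar\kappa$ with

$$\mathbb EK(0,n)\approx n\bar\kappa. \tag{14}$$

We assume that the unpulled copolymer is adsorbed, that is, $\bar\kappa>\log\mu_3$. This holds for large $a$, since $\bar\kappa\ge\rho\log a+(1-\rho)\log b$. Put

$$\sigma_N^2=\operatorname{Var}K(0,N),\qquad X_N(t)=\frac{K(0,\lfloor tN\rfloor)-tN\bar\kappa}{\sigma_N}.$$

The next lemma follows the scheme used for directed models in [5], with lemma 7 in place of the renewal structure.

**Lemma 8.** *There are $c,C>0$ with $cN\le\sigma_N^2\le CN$ for large $N$. The process $X_N$ converges in distribution, in the uniform norm on $[0,1]$, to a standard Brownian motion $W$.*

*Proof:* Changing one block changes $K(0,N)$ by at most $m\log(a/b)$. So the martingale

$$\mathcal M_j=\mathbb E[K(0,N)\mid\text{first }j\text{ blocks}]-\mathbb EK(0,N)$$

has bounded increments. The Azuma–Hoeffding inequality gives $\sigma_N^2\le CN$ and $\mathbb E|K(0,N)-\mathbb EK(0,N)|^4\le CN^2$.

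*Lower bound on the variance.* For a given sequence, let $\pi_j$ be the probability that block $j$ of the unpulled loop contains a visit. Let $\pi_j^B$ be the same probability when block $j$ is set to type $B$. Then $\pi_j\le(a/b)^m\pi_j^B$. Changing block $j$ from $B$ to $A$ multiplies the partition function by at least $1+(a/b-1)\pi_j^B$.

The two conditional expectations of $K(0,N)$, given the type of block $j$, therefore differ by at least $c\,\mathbb E\pi_j$. The centred type indicators are orthogonal, so Bessel's inequality gives $\sigma_N^2\ge c\sum_j(\mathbb E\pi_j)^2$.

On the other hand, Jensen's inequality gives $K(0,N)\le g(N,0)+m\log R\sum_j\pi_j$. Since $\bar\kappa>\log\mu_3$, it follows that $\sum_j\mathbb E\pi_j\ge cN$ for large $N$. The Cauchy–Schwarz inequality now gives $\sigma_N^2\ge cN$.

*Convergence.* Choose integers $J\to\infty$ so slowly that $J\varepsilon(N)=o(\sqrt N)$. This is where the error $o(\sqrt N)$ is essential. Put

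$$n=m\lfloor N/(mJ)\rfloor,\qquad \xi_i=K((i-1)n,in)-\mathbb EK(0,n).$$

The $\xi_i$ are independent, identically distributed and centred. By lemma 7 and (14),

$$K(0,in)-in\bar\kappa=\xi_1+\dots+\xi_i+o(\sqrt N),$$

uniformly in $i\le J$ and in the sequence. Also $N-Jn<mJ=o(\sqrt N)$. Hence $\sigma_N\sim\sqrt J\,\sigma_n$. Since $\mathbb E\xi_i^4\le C\sigma_n^4$, Lyapunov's condition holds. The invariance principle for triangular arrays shows that $\sigma_N^{-1}\sum_{i\le tJ}\xi_i$ converges to $W$.

It remains to control the times between multiples of $n$. Lemma 7 and (14) give $\mathcal M_j\approx K(0,jm)-jm\bar\kappa$. By the maximal form of the Azuma–Hoeffding inequality, the probability that $\mathcal M$ moves by more than $\delta\sqrt N$ within one of the $J$ stretches is at most $2Je^{-c\delta^2J}$. This tends to zero. Incomplete blocks and the final remainder contribute $o(\sqrt N)$. $\square$

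By (12) and lemma 8, the copolymer pulled at its last vertex has free energy $\max\{\bar\kappa,\lambda(y)\}$. It desorbs at the force $f_c>0$ which solves $\Lambda(f_c)=\bar\kappa$. The next theorem describes a window of width $N^{-1/2}$ around this force.

**Theorem 4.** *Fix $\theta\in\mathbb R$, and pull the last vertex with the force $f_N>0$ defined, for large $N$, by $\Lambda(f_N)=\bar\kappa+\theta\sigma_N/N$. Then, in distribution,*

$$\frac{\log Z_N-N\bar\kappa}{\sigma_N}\longrightarrow\max_{0\le t\le1}\{W(t)+\theta(1-t)\}.$$

*There are numbers $T_N\in[0,1]$, depending only on the sequence, which converge in distribution to the location of this maximum and have the following property. If $u$ is the last visit, then for every $\delta>0$ the thermal probability that*

$$|u/N-T_N|>\delta\quad\text{or}\quad|h_N/N-(1-T_N)\Lambda'(f_c)|>\delta$$

*tends to zero in probability. In particular, at the critical force the desorbed fraction satisfies*

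$$\lim_{N\to\infty}\mathbb P(1-u/N\le x)=\frac2\pi\arcsin\sqrt x,\qquad0\le x\le1,$$

*where $\mathbb P$ is the joint law of the sequence and the walk.*

*Proof:* The quantity maximised in (12) is

$$N\bar\kappa+\sigma_N\{X_N(u/N)+\theta(1-u/N)\}.$$

Since $\varepsilon(N)=o(\sigma_N)$, lemma 8 gives the first limit. Let $NT_N$ be the smallest maximising $u$.

By the Skorokhod representation we may suppose that $X_N\to W$ uniformly, almost surely. Brownian motion with drift almost surely has a unique maximiser on $[0,1]$, so $T_N$ converges to it. Moreover, there is a random $\gamma>0$ such that, for large $N$, every $u$ with $|u/N-T_N|>\delta$ falls short of the maximum by at least $\gamma\sigma_N$. By theorem 1, these values of $u$ have total probability at most $2(N+1)e^{-\gamma\sigma_N+C\varepsilon(N)}$, which tends to zero.

Since $\Lambda$ is differentiable at $f_c$, the function $S(x)+f_cx$ has the unique maximiser $\Lambda'(f_c)$. Put $l=N-u$. If $|h-l\Lambda'(f_c)|>\delta N$, then $l>\delta N$ and $|h/l-\Lambda'(f_c)|>\delta$. As $f_N\to f_c$, we then have $lS(h/l)+f_Nh\le l\Lambda(f_N)-cN$ for some $c=c(\delta)>0$ and large $N$. By (11) and (12), such pairs $(u,h)$ have exponentially small probability. This proves the statement about $h_N$.

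For $\theta=0$, the location of the maximum has Lévy's arcsine law, which is symmetric about $\frac12$. $\square$

## 7. Discussion

Up to an error $o(\sqrt N)$, the monomer sequence affects the pulled chain only through the unpulled quantities $K(0,u)$. These are piecewise linear in $u$ for block copolymers, linear for periodic copolymers, and linear with a Brownian correction for adsorbed random copolymers.

In the random case, theorem 4 shows that the extension at the critical force is not self-averaging. It is thermally concentrated for a typical sequence, but varies by order $N$ between sequences. This establishes, for self-avoiding walks in three dimensions, the Brownian landscape picture of [18] on the scale of the whole chain.

Several questions remain.

- The ratio $\varepsilon(N)/\sqrt N$ supplied by lemma 3 decays extremely slowly. We have not proved a polynomial improvement, nor the convergence of $\sigma_N^2/N$.
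- The orders of the transitions in theorem 3 refer to variation of the force. The corresponding statements for the activities would require regularity of $\kappa(a)$ which we have not established.
- Lemma 2 uses two horizontal directions, so the error bound has not been proved for copolymers in the square lattice.
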